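\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bd}{\partial}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dist}{\mathrm{dist}}

\title[The spectral norm over an arbitrary field]{Lagrangian intersections and the spectral norm over an arbitrary field}
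\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a closed Lagrangian in a semipositive convex-at-infinity symplectic manifold. Alizadeh, Atallah and Cant proved a Chekanov-type cup-length estimate for Hamiltonian diffeomorphisms whose mod $2$ spectral norm is less than $\hbar(L)$. We determine what happens over every field $\K$. If $\K$ has characteristic $2$, or if the universal cover of $L$ is spin, the estimate holds over $\K$ with the same threshold, in a form which allows non-isolated intersections. In all other cases, $L$ can be carried to any of its Hamiltonian images by a diffeomorphism of arbitrarily small spectral norm.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix a closed connected Lagrangian $L$ in a symplectic manifold $(W,\omega)$, and a compactly supported Hamiltonian diffeomorphism $\phi\in\Ham_c(W)$. Arnol'd's conjectures compare $\phi(L)\cap L$ with the critical set of a function on $L$. Without transversality, the cohomological quantity in this comparison is the cup-length $\cl_\K(L)$, the largest number of classes in $H^{>0}(L;\K)$ with non-zero product. Floer \cite{Flo89} and Hofer \cite{Hof88} proved that $\#(\phi(L)\cap L)\ge\cl_{\F_2}(L)+1$ when $\omega$ vanishes on $\pi_2(W,L)$. In general one has to assume that $\phi$ is small. Indeed, small tori are displaceable, and the bound can fail even for non-displaceable Lagrangians \cite{Jia26,Gon26}.

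For a tame almost complex structure $J$, let $\hbar(J,L)$ be the least area of a non-constant $J$-holomorphic sphere, or disk with boundary on $L$. Put $\hbar(L)=\sup_J\hbar(J,L)$. Improving on Polterovich \cite{Pol93}, Chekanov \cite{Che98} showed that a diffeomorphism of Hofer norm less than $\hbar(L)$ cannot displace $L$. He later proved that Hofer's norm induces a metric on the Hamiltonian orbit of $L$ \cite{Che00}. See \cite{Liu05} for a cup-length estimate under a bound on the Hofer norm.

The spectral norm \cite{Vit92,Sch00,Oh05,FS07} is at most the Hofer norm. Kislev and Shelukhin \cite{KS21} showed that it can replace the Hofer norm in Chekanov's theorem on closed weakly monotone manifolds, and suggested that a cup-length estimate should hold over a suitable field \cite[Remark 50]{KS21}; see also \cite{Gon21}. Alizadeh, Atallah and Cant \cite[Theorem 1.1]{AAC} proved such an estimate over $\F_2$ on semipositive convex-at-infinity manifolds. If the spectral norm of $\phi$ is less than $\hbar(L)$, they show that $\phi(L)$ meets $L$. If in addition the intersections are isolated, they find $\cl_{\F_2}(L)+1$ action values in an interval whose length is that norm.

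Unlike Hofer's norm, the spectral norm $\gamma_\K$ involves a choice of coefficients, and the choice matters \cite{KaS23}. A bound on $\gamma_{\mathbb Q}$, for example, is not a bound on $\gamma_{\F_2}$.

\begin{question}
For which pairs $(L,\K)$ does a small value of $\gamma_\K(\phi)$ constrain the position of $\phi(L)$ relative to $L$?
\end{question}

One expects a positive answer when $L$ is spin, since moduli spaces of disks can then be oriented. We show that a weaker condition is sufficient, and that it is also necessary.

The closest earlier work on the negative side concerns cotangent bundles. Kragh \cite{Kra18} observed that the symplectic homology of $T^*L$ is loop space homology twisted by $w_2(L)$; see also \cite{AS14,Abo15}. Seidel noticed that this twisted homology can vanish, and Albers, Frauenfelder and Oancea \cite{AFO17} developed his remark. When it vanishes, a theorem of Benedetti and Kang \cite{BK22} shows that Hamiltonians supported very near the zero section have small spectral invariants. Such Hamiltonians barely move $L$. Our task is to move $L$ by a definite amount at arbitrarily small cost.

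\subsection{Main results}
Throughout, $(W^{2n},\omega)$ is connected, semipositive and convex-at-infinity as in \cite{AAC}; closed manifolds are allowed. Floer homology is taken over a field $\K$ with the standard orientations. We write $c(H)$ for the spectral invariant of the unit, and $\bar H_t=-H_{1-t}$. Then $\gamma_\K(H)=c(H)+c(\bar H)$, and $\gamma_\K(\phi)$ is the infimum of $\gamma_\K(H)$ over all $H$ generating $\phi$. See \S\ref{sec:conv} for the conventions, including the class $\cJ$ of almost complex structures.

\begin{defn}
The Lagrangian $L$ is \emph{$\K$-admissible} if $\K$ has characteristic $2$ or if $w_2(L)$ vanishes on $\pi_2(L)$. The second condition says that the universal cover of $L$ is spin.
\end{defn}

Orientability is not required. Aspherical Lagrangians, and all Lagrangians of dimension at most three, are admissible over every field.

Parametrize time so that $H_t=0$ for $t$ near $0$ and $1$. A \emph{Floer strip} is a solution $u:\R\times[0,1]\to W$ of $\bd_su+J(\bd_tu-X_{H_t})=0$ with boundary on $L$. Its energy is denoted by $E(u)$. Let $\cA_H$ be the action functional on capped paths with endpoints on $L$.

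\begin{theorem}\label{thm:rigid}
Let $L$ be $\K$-admissible. Suppose that $H$ generates $\phi$ and that $\gamma_\K(H)<\hbar(J,L)$, where $J\in\cJ$.
\begin{enumerate}
\item For every $x\in L$ there is a Floer strip $u$ with $u(0,1)=x$ and $E(u)\le\gamma_\K(H)$. In particular $\phi(L)\cap L\ne\emptyset$.
\item Suppose that $a_1,\dots,a_k\in H^*(L;\K)$, $k\ge1$, vanish on a neighborhood of $\phi(L)\cap L$ and have non-zero product. Then there is a sequence of $k$ non-stationary Floer strips of total energy at most $\gamma_\K(H)$, and the interval $[-c(\bar H),c(H)]$ contains at least $k+1$ critical values of $\cA_H$.
\end{enumerate}
\end{theorem}

For $\K=\F_2$, the next statement is \cite[Theorem 1.1 and Corollary 1.2]{AAC}.

\begin{cor}\label{cor:cup}
Let $L$ be $\K$-admissible and $\gamma_\K(\phi)<\hbar(L)$. Then $\phi(L)\cap L\neq\emptyset$. If this set is finite, then for every $H$ generating $\phi$, some interval of length $\gamma_\K(\phi)$ contains $\cl_\K(L)+1$ critical values of $\cA_H$. If $\omega(\pi_2(W,L))=\rho_L\Z$ and $\gamma_\K(\phi)<\rho_L$, then
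\[\#(\phi(L)\cap L)\ge\cl_\K(L)+1.\]
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:rigid} to generators whose spectral norms decrease to $\gamma_\K(\phi)$. We may assume the intersection is finite, so that every class of positive degree vanishes near it. The action spectra of different generators are translates of each other \cite[Proposition 31]{KS21}. Each is a non-empty finite union of cosets of $\omega(\pi_2(W,L))$.

If this group is discrete, the differences of critical values form a closed discrete set, so we can pass to the limiting length $\gamma_\K(\phi)$. If it is dense, any interval of positive length will do, and $\gamma_\K(\phi)>0$ by Corollary \ref{cor:dichotomy}. Finally, one intersection point contributes at most one critical value to an interval shorter than $\rho_L$.
\end{proof}

The bound can be much larger than the one over $\F_2$. For an odd prime $p$, a lens space $S^{2m+1}/\Z_p$ has $\cl_{\F_2}=1$ and $\cl_{\F_p}=m+1$.

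Our second theorem is a converse to the first.

\begin{theorem}\label{thm:flex}
Suppose that $L$ is not $\K$-admissible. For every $\phi\in\Ham_c(W)$ and every $\epsilon>0$ there is $\psi\in\Ham_c(W)$ with
\[\psi(L)=\phi(L)\quad\text{and}\quad\gamma_\K(\psi)<\epsilon.\]
\end{theorem}

Define a pseudo-metric on the Hamiltonian orbit of $L$ by
\[d_\K(L',L'')=\inf\{\gamma_\K(\psi):\psi(L')=L''\}.\]

\begin{cor}\label{cor:dichotomy}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $L$ is $\K$-admissible;
\item the conclusion of Theorem \ref{thm:rigid}(i) holds whenever $\gamma_\K(H)<\hbar(J,L)$;
\item $d_\K$ is a metric;
\item $d_\K$ is not identically zero.
\end{enumerate}
\end{cor}
\begin{proof}
The two theorems give (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a), and (c)$\Rightarrow$(d) is clear. We prove (b)$\Rightarrow$(c) in \S\ref{sec:metric}.
\end{proof}

In particular, even the non-displacement statement of \cite{KS21,AAC} fails for general $L$ over every field of characteristic other than $2$.

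\begin{cor}\label{cor:example}
Suppose that $n\ge4$ and $\operatorname{char}\K\ne2$. There are a closed Lagrangian $L\subset W$ and diffeomorphisms $\psi_i\in\Ham_c(W)$ displacing $L$ such that
\[\gamma_\K(\psi_i)\to0\quad\text{and}\quad\gamma_{\F_2}(\psi_i)\ge\hbar(L)>0.\]
\end{cor}
\begin{proof}
Let $N$ be the sphere bundle of the non-trivial real vector bundle of rank $n-1$ over $S^2$. It has a section, on which $w_2(N)\ne0$. Complexified real bundles over $S^2$ are trivial, so $TN\otimes\C$ is stably trivial, and hence trivial. The Gromov--Lees theorem \cite{Lee76} gives a Lagrangian immersion $N\to\C^n$ with transverse double points. Remove them by surgery \cite{Pol91} away from a generic section. A rescaled copy $L$ of the result is displaceable inside a Darboux ball of $W$, and is not $\K$-admissible. Apply Theorem \ref{thm:flex} over $\K$ and Corollary \ref{cor:cup} over $\F_2$.
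\end{proof}

As in \cite{AAC}, we do not claim a bound on the number of intersection points when $L$ is irrational.

\subsection{Proof overview}

\subsubsection{The admissible case}
We use the deformation of the pair-of-pants product introduced in \cite{AAC}, written with the strip-supported connections of \cite{KS21}. The additional observation is that one only needs curves whose boundary is contractible in $L$. Their moduli spaces can be oriented relative to $L$ as soon as $w_2$ vanishes on spheres. As in \cite{CZ24}, a bound on the boundary depth keeps all chains below the bubbling threshold.

\subsubsection{The non-admissible case}
We work in $T^*L$ and move the zero section through the graphs of $-t\,df$, using the Hamiltonian $f\ge0$ cut off very near the moving graph. We choose $f$ so that each superlevel set is connected and contains a sphere with $w_2\ne0$.

The proof that this Hamiltonian has small spectral invariant has two parts. First, the sphere makes the twisted loop homology of a superlevel set vanish. As a result, a bounded amount of geodesic flow cancels the effect of any Hamiltonian supported over that set (Lemma \ref{lem:kill}). Second, we slice $f$ into $m$ layers and apply this to one layer at a time. The triangle inequality would add the $m$ errors and give nothing. Instead we show that they combine by a maximum (Claim \ref{claim:max}), by adapting an action argument of Irie \cite{Iri14} and Benedetti--Kang \cite{BK22}. Appendix \ref{app} transfers the estimate from $T^*L$ to $W$.

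\section{Floer homology over a field in convex-at-infinity manifolds}

\subsection{Conventions}\label{sec:conv}

\subsubsection{Action and energy}
Outside a compact set, $W$ is the positive half of a symplectization, with radial coordinate $r$. Let $\cJ$ consist of the tame almost complex structures which are of contact type at infinity. Restricting to this class does not decrease $\hbar(L)$. Indeed, by monotonicity, changing a geometrically bounded $J$ far enough away creates no new disks or spheres below a given area.

Unless stated otherwise, Hamiltonians are locally constant outside a compact set. We use homological conventions:
\[\omega(X_H,\cdot)=-dH,\qquad \cA_H(x,v)=\int H_t(x(t))\,dt-\int v^*\omega,\]
where $v$ is a capping of the loop or path $x$. The action decreases from the input $s=-\infty$ of a Floer trajectory to its output $s=+\infty$. The flow of $H$ is $\phi_H^t$, and $H\#H'$ generates $\phi_H^t\phi_{H'}^t$.

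Let $\mathfrak a$ be a one-form with values in Hamiltonians on a Riemann surface. A solution of $(du-X_{\mathfrak a})^{0,1}=0$ satisfies, on each compact subsurface $S$,
\begin{equation}\label{eq:energy}
E(u|_S)=\int_Su^*\omega-\int_{\bd S}u^*\mathfrak a+\int_Su^*\mathfrak r,
\end{equation}
where $\mathfrak r$ is the curvature of $\mathfrak a$; see \cite[Lemma 8.1.6]{MS12}.

\subsubsection{Spectral invariants}
A \emph{regular perturbation} $K$ of $H$ is obtained by adding a small negative slope in $r$ far away, and then a small generic compactly supported term. The complex $\CF(K)$ is the Novikov completion of the $\K$-vector space on the capped contractible orbits, with the orientations of \cite{FH93}. As usual, two cappings are identified when $\omega$ and $c_1$ vanish on their difference. (Without this identification the spectral invariants can only be larger, so Theorem \ref{thm:rigid} applies to that variant too.) For a chain $z$, let $\cA(z)$ be the largest action of a generator occurring in $z$.

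The \emph{unit cycle} $e_K$ counts rigid \emph{unit planes}. These solve Floer's equation for $\mathfrak a=\rho(s)K_t\,dt$, where $\rho$ is non-decreasing, vanishes for $s\le-1$, and equals $1$ for $s\ge0$. A small perturbation on $s\le 0$ is allowed. The invariant $c(H)$ is the limit, as $K\to H$, of $\inf\{\cA(z):[z]=[e_K]\}$. It does not depend on $J$ or on the radial coordinate.

We use the following standard properties; see \cite{HS95,Sch00,Oh05,FS07} and \cite[\S2]{AAC}. For (S5), see \cite{Ush11} and \cite[\S1.3]{CZ24}.
\begin{enumerate}[label=(S\arabic*)]
\item $c(0)=0$ and $c(H)-c(H')\le\int\max(H_t-H'_t)\,dt$. Hence $c$ extends to continuous Hamiltonians.
\item $c(H\#H')=c(H'\#H)\le c(H)+c(H')$. The value of $c$ is unchanged if one reparametrizes time, conjugates by an element of $\Ham_c(W)$, or replaces a composition of flows by their concatenation.
\item In $T^*L$, the number $c(H)$ belongs to the action spectrum of $H$, which is closed and nowhere dense. For $s>0$, the Hamiltonian $sH_t(q,p/s)$ has spectral invariant $s\,c(H)$.
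\item The pair-of-pants product of two unit classes is the unit class.
\item If $\delta>0$, $|H|\le\delta$, and $K$ is a sufficiently small regular perturbation of $H$, then every boundary $z\in\CF(K)$ has a primitive $y$ with $\cA(y)\le\cA(z)+3\delta$.
\end{enumerate}

\subsection{Orientations}\label{sec:or}
Consider a Cauchy--Riemann operator over a disk with interior punctures, whose boundary condition is an orientable bundle $F\to S^1$ of Lagrangian subspaces. We use the following facts from \cite[\S8.1]{FOOO} and \cite[Lemma 11.7]{Sei08}; see also \cite{AS14}. A stable trivialization of $F$ orients the determinant line, relative to the orientations at the punctures. This is continuous in families and compatible with gluing at the punctures. For a constant disk and a constant trivialization, it gives the corresponding orientation of the kernel $F$. The orientation is reversed if the trivialization is changed by a constant reflection, or by a non-contractible loop in $SO$.

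Let $\cL$ be the space of smooth contractible loops in $L$. A disk filling $q\in\cL$ identifies $q^*TL$ with the constant bundle $T_{q(0)}L$. Two fillings give stably homotopic identifications exactly when $w_2$ vanishes on the sphere $S$ that they form.

Let $\eta_q$ be the $\K$-line generated by pairs consisting of a filling of $q$ and an orientation of $T_{q(0)}L$. Here reversing the orientation acts by $-1$, and changing the filling acts by $(-1)^{w_2(S)}$. This defines a local system $\eta$ on $\cL$. By the facts above, operators with boundary condition $q^*TL$ or $q^*T^*L$ are oriented with coefficients in $\eta_q$. Writing $\mathfrak o$ for the orientation system of $L$ over $\K$, we have:
\begin{enumerate}[label=(O\arabic*)]
\item On constant loops, $\eta=\mathfrak o$. Hence there is a fundamental class $[L]\in H_n(\cL;\eta)$.
\item If $L$ is $\K$-admissible, then $\eta$ is the pullback of $\mathfrak o$ under $q\mapsto q(0)$.
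\item Along a loop of based loops sweeping out a sphere $S$, the monodromy of $\eta$ is $(-1)^{w_2(S)}$.
\end{enumerate}

\subsection{Deforming the pair-of-pants product with signs}
In this section we prove Theorem \ref{thm:rigid}.

\subsubsection{Constraints}
For part (i), put $k=0$ and $P_0=\{x\}$. For part (ii), we may assume that the $a_i$ are homogeneous. By Poincar\'e duality there is $a_0\in H^*(L;\mathfrak o)$ with $\langle a_0a_1\cdots a_k,[L]\rangle=1$. Choose smooth singular cycles $P_0,\dots,P_k$ dual to these classes. The simplices of $P_0$ are oriented, and those of the other cycles are co-oriented. For $i\ge1$ the class $a_i$ vanishes near $\phi(L)\cap L$, so we can take $P_i$ disjoint from that set. In both cases the total intersection number of the $P_i$ is $\pm1$.

\subsubsection{Domains and equations}
Fix $\hbar$ with $\gamma_\K(H)<\hbar<\hbar(J,L)$, and let $\epsilon>0$ be small. Below, $o(1)$ denotes an error which tends to zero with $\epsilon$. All perturbations tend to zero in $C^\infty$ with $\epsilon$. This includes generic isotopies of the $P_i$ and a generic change of $J$. By Gromov compactness, the perturbed $J$ still has no non-constant disks or spheres of area at most $\hbar$.

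Choose regular perturbations $K_-,K_+,K_0$ of $H,\bar H,0$, with slopes $-\epsilon,-\epsilon,-2\epsilon$ respectively. Choose cycles $x_\pm\in\CF(K_\pm)$ representing the units, with
\begin{equation}\label{eq:cycles}
\cA(x_-)\le c(H)+o(1),\qquad\cA(x_+)\le c(\bar H)+o(1).
\end{equation}

Extend $H_t$ by zero to $t\in\R/2\Z$. Take a smooth family of open disks $D_\sigma\subset\R\times(1,2)$, $\sigma\in\R$, with smooth boundary. We require that $D_\sigma$ is the round disk of radius $e^\sigma$ about $(0,3/2)$ for $\sigma\ll0$, and contains $[-\sigma,\sigma]\times(1,2)$ for $\sigma\gg0$. Put
\[\Sigma_\sigma=(\R\times\R/2\Z)\setminus D_\sigma.\]
Regard both ends as inputs, using the coordinates $(-s,1-t)$ at the positive end. The form $H_t\,dt$ then carries $H$ at one end and $\bar H$ at the other.

As $\sigma\to-\infty$, the surface $\Sigma_\sigma$ develops a long neck and breaks into a pair-of-pants and a half-cylinder. For $\sigma\gg0$ it contains the strip $[-\sigma,\sigma]\times[0,1]$, whose long sides lie in $\bd\Sigma_\sigma$. Choose distinct boundary points $z_0,\dots,z_k$ which have fixed angles for $\sigma\ll0$, and equal $(s_i,1)$ with $s_i=i\sigma/(k+1)$ for $\sigma\gg0$.

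On $\Sigma_\sigma$ we use the form
\[\mathfrak a_\sigma=H_t\,dt-\epsilon R\,\vartheta_\sigma+\mathfrak p_\sigma.\]
Here $R$ is a function of $r$ with slope one at infinity, which vanishes on a compact domain containing $L$ and the support of $dH$. For closed $W$ we take $R=0$. The one-form $\vartheta_\sigma$ is closed. It is the angular form with period $1$ in each end and period $2$ on the neck, and it vanishes on the long strip. The first two terms have zero curvature and vanish along $\bd\Sigma_\sigma\times L$.

The term $\mathfrak p_\sigma$ is a small generic perturbation, compactly supported in $W$. It makes the equation that of $K_\pm$ in the ends and that of $K_0$ on the neck. It contributes $o(1)$ to the curvature and boundary terms of \eqref{eq:energy}. The maximum principle \cite[Lemma 7.2]{AbS10} confines all solutions to a fixed compact set.

\subsubsection{The count}
Consider solutions $u:(\Sigma_\sigma,\bd\Sigma_\sigma)\to(W,L)$ asymptotic to capped orbits $y_\pm$, such that:
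\begin{itemize}
\item $u(z_i)\in P_i$ for $i=0,\dots,k$;
\item the disk formed by $u$ and the two cappings has zero area and zero Maslov index;
\item the loop $u|_{\bd\Sigma_\sigma}$ is contractible in $L$.
\end{itemize}
The last two conditions are preserved under deformation, and under breaking and gluing along orbits. By (O2), the unconstrained moduli space is oriented with coefficients in $\mathfrak o_{u(z_0)}$. Since $P_0$ is oriented and the other $P_i$ are co-oriented, the constrained space is oriented over $\K$.

Let $\mathfrak b_\sigma(y_-,y_+)\in\K$ be the count of rigid solutions, weighted by the coefficients of the simplices. By \eqref{eq:energy},
\begin{equation}\label{eq:total}
E(u)=\cA(y_-)+\cA(y_+)+o(1).
\end{equation}
In particular, $\mathfrak b_\sigma(x_-,x_+)$ is a finite sum.

\begin{claim}\label{claim:count}
For small $\epsilon$ and generic $\sigma$, we have $\mathfrak b_\sigma(x_-,x_+)=\pm1$.
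\end{claim}
\begin{proof}
By \eqref{eq:cycles} and \eqref{eq:total}, all solutions involved have energy less than $\hbar$, so no bubbles form. Consider the one-dimensional moduli spaces with parameter in $(-\infty,\sigma]$. The ends at which a Floer cylinder breaks off at an input cancel, because $x_\pm$ are cycles. The ends over $-\infty$ are given by gluing along an orbit of $K_0$. Hence
\[\mathfrak b_\sigma(x_-,x_+)=\pm\mathfrak c(x_-*x_+),\]
where $*$ is the pair-of-pants product, and $\mathfrak c(y)$ counts half-cylinders for $K_0$ with input $y$ and boundary on $L$, subject to the same three conditions.

These half-cylinders have energy $\cA(y)+o(1)$. Fix $\hbar'\in(\gamma_\K(H),\hbar)$. For small $\epsilon$, it follows that $\mathfrak c(\bd y)=0$ whenever $\cA(y)\le\hbar'$. The cycle $x_-*x_+$ has action at most $\gamma_\K(H)+o(1)$, and is homologous to $e_{K_0}$ by (S4). By (S5), the difference has a primitive of action at most $\gamma_\K(H)+o(1)<\hbar'$. Therefore $\mathfrak c(x_-*x_+)=\mathfrak c(e_{K_0})$.

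Now glue the unit planes to the half-cylinders, and scale the resulting Hamiltonian term on the disk down to zero. The energy remains $o(1)$ throughout. At the end, the solutions are holomorphic disks of zero area. These are constant and regular, and they form a copy of $L$. Their constrained count is the intersection number of the $P_i$, which is $\pm1$.
\end{proof}

\subsubsection{Passing to Floer strips}
Claim \ref{claim:count} gives solutions $u_\nu$ with $\epsilon_\nu\to0$ and $\sigma_\nu\to\infty$. For $|s|\le\sigma_\nu$, the arc $\{s\}\times[0,1]$ divides the domain in two. The left part, together with the capping at the negative end, caps the path $u_\nu(s,\cdot)$. Let $b_\nu(s)$ be the action of this capped path. Applying \eqref{eq:energy} to the two parts gives
\[-c(\bar H)-o(1)\le b_\nu(s)\le c(H)+o(1).\]
Moreover, $b_\nu(s)-b_\nu(s')$ is the energy on $[s,s']\times[0,1]$, up to $o(1)$.

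There is no bubbling. After passing to a subsequence, $u_\nu(\cdot+s_i,\cdot)$ converges on compact sets to a Floer strip $v_i$ for $(H,J)$ with $v_i(0,1)\in P_i$. Also $b_\nu(\cdot+s_i)$ converges to a non-increasing function. Its limits $b_i^\pm$ at $\pm\infty$ satisfy
\[c(H)\ge b_0^-\ge b_0^+\ge b_1^-\ge\dots\ge b_k^+\ge-c(\bar H),\qquad b_i^--b_i^+=E(v_i).\]
Thus $\sum E(v_i)\le\gamma_\K(H)$. Since the energy is finite, $v_i(s,\cdot)$ converges along suitable sequences $s\to\pm\infty$ to chords, and these chords admit cappings. This proves (i).

For $i\ge1$, the cycle $P_i$ misses $\phi(L)\cap L$, so $v_i$ is not stationary. Hence $b_1^->b_1^+>b_2^+>\dots>b_k^+$. If $\omega(\pi_2(W,L))$ is discrete, these $k+1$ numbers are actions of cappings of the limiting chords. Otherwise the critical values are dense, and the interval $[-c(\bar H),c(H)]$ has positive length, so it contains infinitely many. This proves (ii).\qed

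\subsubsection{Non-degeneracy}\label{sec:metric}
We prove (b)$\Rightarrow$(c) in Corollary \ref{cor:dichotomy}. Fix $J$ and its associated metric. Let $H$ generate $\phi$, with $E=\gamma_\K(H)$ small, and let $x\in L$. Reparametrize time so that $H_t=0$ for $t\ge\tau$, where $\tau<1/2$. Let $u$ be a strip with $u(0,1)=x$ and energy at most $E$.

Put $v(s,t)=\phi(\phi_H^t)^{-1}u(s,t)$. Then $v(s,0)\in\phi(L)$, and $v=u$ for $t\ge\tau$. Also $|\bd_tv|\le C_H|\bd_su|$, with $C_H$ independent of $\tau$. Choose $s\in[-1/4,1/4]$ with $\int_0^1|\bd_su(s,t)|^2dt\le2E$. By Cauchy--Schwarz,
\[\dist(u(s,1),\phi(L))\le(1+C_H\sqrt\tau)\sqrt{2E}.\]
Since $u$ is holomorphic for $t\ge1/2$, the mean value inequality \cite[Lemma 4.3.1]{MS12} gives $\dist(x,u(s,1))\le C\sqrt E$, with $C$ depending only on $J$ and $L$. Letting $\tau\to0$, we obtain $\dist(x,\phi(L))\le(C+2)\sqrt E$. Hence $d_\K(L,L')=0$ implies $L\subset L'$, and so $L=L'$. Other pairs in the orbit are handled by conjugation invariance.\qed

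\subsection{Hamiltonians supported over a non-spin region}
From now on, $L$ is not $\K$-admissible. Thus $2\ne0$ in $\K$, and $n\ge4$. In this section and the next we work in $T^*L$, with $\lambda=p\,dq$ and $\omega=d\lambda$.

Call a compact connected codimension-zero submanifold $A\subset L$ a \emph{non-spin region} if $w_2(L)$ is non-zero on $\pi_2(A)$. Both $L$ and the complement of a smooth open ball in $L$ are non-spin regions. The proof of the first lemma is the vanishing argument of Seidel and \cite{AFO17}.

\begin{lemma}\label{lem:loops}
Let $A$ be a non-spin region. A fundamental cycle of constant loops can be written as $\bd B+B'$, where $B$ and $B'$ are smooth singular chains in $\cL$ with coefficients in $\eta$ such that:
\begin{enumerate}
\item every loop in $B$ or $B'$ is constant or lies in $A$;
\item every loop in $B'$ is based outside the interior of $A$.
\end{enumerate}
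\end{lemma}
\begin{proof}
Let $\cL A$ be the space of loops which lie in $A$ and are contractible there. Let $\Omega$ be the fiber of the evaluation map $\mathrm{ev}:\cL A\to A$. A sphere with $w_2\ne0$ defines a loop in $\Omega$. Concatenation with this loop gives a homotopy from the identity of $\Omega$ to itself, along whose tracks $\eta$ has monodromy $-1$, by (O3). Thus the identity of $H_*(\Omega;\eta)$ equals its negative, and this group vanishes.

The Serre spectral sequence now gives $H_*(\cL A,\mathrm{ev}^{-1}(\bd A);\eta)=0$. Take the fundamental cycle of a triangulation of $L$ in which $A$ is a subcomplex. Its part in $A$ is a relative cycle, so it equals $\bd B$ plus a chain of loops in $A$ based on $\bd A$. Adding the remaining constant loops to the latter chain gives $B'$.
\end{proof}

Given a metric $g$ on $L$, let $\ell(A,g)$ be the largest speed of a loop occurring in $B$ or $B'$. The chains are fixed once for each $A$. In particular, if $g'\le\mu^2g$ on $A$, then $\ell(A,g')\le\mu\,\ell(A,g)$.

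\begin{lemma}\label{lem:kill}
Let $A$ be a non-spin region, $r=|p|_g$, and $\ell>\ell(A,g)$. For every Hamiltonian $K$ with compact support in $T^*(\operatorname{int}A)$,
\[\limsup_{T\to\infty}\ c\big(K\#(-\min(\ell r,T))\big)\le0.\]
\end{lemma}
\begin{proof}
By (S1) we may decrease $\ell$ slightly, so that it is not the length of a closed geodesic. Let $\ell_-<\ell$ be the largest such length below $\ell$, with $0$ counted as a length. Fix $\epsilon>0$.

Choose a smooth non-decreasing function $k$ with $\ell x-\epsilon\le k(x)\le\ell x$, which vanishes near $0$ and equals $\ell x-\epsilon$ for large $x$. Fix $r_1$ such that this last formula holds near $[r_1,\infty)$, and such that $K$ is supported in $\{r<r_1\}$. For large $T$, let $k_T$ equal $k$ on $[0,(T-1)/\ell]$, be concave and non-decreasing from there on, and be constant on $[T/\ell,\infty)$. Then $k_T(x)\le\min(\ell x,T)$.

Let $\theta:[0,1]\to[0,1]$ increase from $0$ to $1$, with $\theta'$ supported in $(0,1/2)$. Define $Q$ to be $-\theta'(t)k(r)$ for $t\le1/2$, followed by a reparametrization of $K$ for $t\ge1/2$. Define $Q^T$ in the same way using $k_T$. By (S1) and (S2), it suffices to show that $c(Q^T)\le2\epsilon$ for large $T$.

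\smallskip\noindent\emph{Step 1: confinement.}
Take $J$ of contact type near $\{r\ge r_1\}$. Perturb $Q$ and $Q^T$ in the same way inside $\{r<r_1\}$. Let the additional perturbation of $Q^T$ be non-positive and supported in $\{r>r_1\}$. For this step, subtract the function of time $\epsilon\theta'(t)$, which does not affect the equations. Both Hamiltonians then equal $-\theta'\ell r$ near $r=r_1$, and are non-positive beyond it.

Let $u$ be a Floer cylinder or unit plane with asymptotics in $\{r<r_1\}$. Put $S=u^{-1}\{r\ge r_1\}$, moving $r_1$ slightly to make it a regular value. The curvature is non-positive on $S$, so \eqref{eq:energy} gives
\begin{equation}\label{eq:escape}
E(u|_S)\le\int_{\bd S}u^*\lambda-u^*\mathfrak a.
\end{equation}
Along $r=r_1$ the integrand is $\lambda(du-X_{\mathfrak a})$. Its integral is non-positive by the contact type condition, as in \cite[Lemma 7.2]{AbS10}. Hence $u$ does not leave $\{r\le r_1\}$.

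\smallskip\noindent\emph{Step 2: reduction to $Q$.}
The Hamiltonian $Q$ has no orbits in $\{r\ge r_1\}$. An orbit of $Q^T$ in that region has $k_T'(r)\le\ell_-$, so its action satisfies
\[rk_T'(r)-k_T(r)\le T\ell_-/\ell-(T-1-\epsilon).\]
This is negative for large $T$. By Step 1, the complexes of $Q$ and $Q^T$, and their unit cycles, coincide modulo chains of action at most $2\epsilon$. It therefore suffices to show that $e_Q$ is homologous to a chain of action at most $2\epsilon$.

\smallskip\noindent\emph{Step 3: from loops to Floer chains.}
We use the half-cylinders of Abbondandolo and Schwarz \cite{AS06,AS14}. For $q\in\cL$ of speed at most $\ell$, consider finite energy solutions of Floer's equation for $Q$ with
\[u:[0,\infty)\times\R/\Z\to T^*L,\qquad u(0,t)\in T^*_{q(\theta(t))}L.\]
We have $-k(r)-p(\dot q)\le\epsilon$, and $q(\theta(t))=q(0)$ for $t\ge1/2$. Hence
\begin{equation}\label{eq:bdry}
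\cA_Q(u(0,\cdot))\le\epsilon+\int_0^1\max_{T^*_{q(0)}L}K_t\,dt.
\end{equation}
This bounds the energy, and also the action of the output.

The argument of Step 1 applies to these solutions. The only new part of $\bd S$ lies on $s=0$, and it contributes $-\int\theta'(p(\dot q)+\ell r)\,dt\le0$ to \eqref{eq:escape}. Exactness excludes bubbling. Let $q$ vary over the simplices of $B$ and $B'$ and their faces, and choose a small perturbation which is regular for all of them. By \S\ref{sec:or}, counting rigid solutions defines a chain map $\Theta$ from these chains, with coefficients in $\eta$, to $\CF(Q)$.

The class $\Theta[L]$ is the unit, up to sign. We recall the reason; compare \cite{AS06,Abo15}. On constant loops, $\Theta$ is defined for every negative slope and commutes with continuation maps. So we may replace $Q$ by $\theta'G$, where $G$ is a $C^2$-small Morse function with small negative slope and a unique local maximum $x_0$. Then $x_0$ is the only generator in the degree of $\Theta[L]$, and it represents the unit. A loop in a single fiber has action at most $G(x_0)$, so the only solution with output $x_0$ is constant. This solution has index zero. The linearized form of the same energy inequality shows that its kernel vanishes. It is thus regular, and counts $\pm1$.

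By Lemma \ref{lem:loops}, $e_Q$ is homologous to $\pm\Theta(B')$. Since $K$ vanishes over the base points of the loops in $B'$, \eqref{eq:bdry} gives $\cA(\Theta(B'))\le2\epsilon$ for small perturbations.
\end{proof}

\subsection{Moving the zero section}
For $f\in C^\infty(L)$, let $L_f$ be the graph of $-df$. The flow of $f$, regarded as a function on $T^*L$, carries the zero section to $L_{tf}$ at time $t$.

Call $f$ a \emph{well} if there is an open coordinate ball such that $f$ vanishes at its center, has positive radial derivative on the rest of the ball, and is constant outside it. For $a<\max f$, the set $\{f\ge a\}$ is then a non-spin region.

\begin{prop}\label{prop:move}
Let $f$ be a well and $\epsilon>0$. Let $\chi:T^*L\to[0,1]$ equal $1$ near the zero section and be supported sufficiently close to it. Then
\[H_t(q,p)=f(q)\,\chi(q,p+t\,df_q)\]
satisfies $\phi_H^t(L)=L_{tf}$ and $c(H)\le\epsilon$.
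\end{prop}

The first assertion holds because $H_t=f$ near $L_{tf}$. The rest of this section proves the second.

\subsubsection{Two radial functions}
Fix an integer $m\ge3$, and put
\[h=1+(m-2)\frac{f}{\max f},\qquad A_j=\{h\ge j-1\}\quad(0\le j<m).\]
Then $1\le h\le m-1$, and each $A_j$ is a non-spin region. Choose a metric $g_0$ with $|dh|<1/2$. Norms without a subscript refer to $g_0$. Choose a number $\Lambda\ge e^2$ with $\Lambda>2\ell(A_j,g_0)$ for all $j$.

Let $\nu$ be a smooth function on $[0,\infty)$ with $0\le\nu'\le1$ and $\nu(x)\ge x$, which equals $1$ for $x\le1/2$ and $x$ for $x\ge2$. Put
\[r=\Lambda^h|p|,\qquad\tilde r=\Lambda^h\nu(|p|).\]
Thus $r$ is the norm dual to $g=\Lambda^{-2h}g_0$. We have $\tilde r\ge r$, with equality for $|p|\ge2$.

Let $\alpha$ and $\beta$ be smooth functions on $[0,\infty)$ which are constant near $0$ and near infinity. Set $G=\beta(r)$ and $F=\alpha(\tilde r)$, and define
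\[D(\beta,\alpha)=c\big((G-F)\circ\phi_F^t\big).\]
This is the spectral invariant of the path $\phi_F^{-t}\phi_G^t$. By (S1) and (S2), $D$ is non-decreasing in $\beta$, non-increasing in $\alpha$, and $1$-Lipschitz in each for the uniform norm. We may therefore allow $\beta$ to be merely continuous and constant near infinity. Functions of $r$ Poisson commute with each other, and so do functions of $\tilde r$. After a cyclic permutation of the four flows, (S2) gives
\begin{equation}\label{eq:sub}
D(\beta+\beta',\alpha+\alpha')\le D(\beta,\alpha)+D(\beta',\alpha')
\end{equation}
for any two such pairs $(\beta,\alpha)$ and $(\beta',\alpha')$.

\subsubsection{The layers}
Let $\kappa$ be smooth with $0\le\kappa'\le2$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\begin{gather*}
\kappa_j(x)=\kappa(\log_\Lambda x-j),\qquad \ell_j=\Lambda^{2-j},\\
\alpha_j=-\sum_{0\le i<j}\kappa_i,\qquad\beta_j(x)=-\sum_{0\le i<j}\min(\ell_ix,1).
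\end{gather*}

\begin{claim}\label{claim:layer}
For $0\le j<m$, we have $\limsup_{T\to\infty}D(-\min(\ell_jx,T),-\kappa_j)\le0$.
\end{claim}
\begin{proof}
Since $\kappa_j(x)\le\min(\ell_jx/2,1)$, we have
\[\min(\ell_jx,T)\ge\kappa_j(x)+\min(\ell_jx/2,T-1).\]
The quantity in the claim is therefore at most $c(K\#(-\min(\ell_jr/2,T-1)))$, where
\[K_t=\big(\kappa_j(\tilde r)-\kappa_j(r)\big)\circ\phi_{\kappa_j(\tilde r)}^{-t}\]
generates $\phi^t_{\kappa_j(\tilde r)}\phi^{-t}_{\kappa_j(r)}$.

The function $\kappa_j(\tilde r)-\kappa_j(r)$ is supported where $|p|\le2$ and $\tilde r\ge\Lambda^j$. On this set, $h\ge j-\ln2/\ln\Lambda$. The flow of $\kappa_j(\tilde r)$ moves base points with $g_0$-speed
\[\kappa_j'(\tilde r)\,\Lambda^h\,\nu'(|p|)\le\tilde r\,\kappa_j'(\tilde r)\le2/\ln\Lambda,\]
so in unit time it changes $h$ by at most $1/\ln\Lambda$. As $1+\ln2<\ln\Lambda$, the Hamiltonian $K$ has compact support over $\{h>j-1\}\subset\operatorname{int}A_j$. Finally,
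\[\ell(A_j,g)\le\Lambda^{1-j}\ell(A_j,g_0)<\ell_j/2,\]
so Lemma \ref{lem:kill} applies.
\end{proof}

For $T\ge1$, put $\beta_j^T(x)=\beta_j(x)-\min(\ell_jx,T)$. Note that $\beta_j^1=\beta_{j+1}$.

\begin{claim}\label{claim:max}
The number $\max\{1,D(\beta_j^T,\alpha_{j+1})\}$ does not depend on $T\ge1$.
\end{claim}
\begin{proof}
Near $x_*=1/(2\ell_j)$ we have $\beta_j^T(x)=-j-\ell_jx$. Round the corners to obtain an arbitrarily good uniform approximation by a smooth family $\beta^T$ with the following properties. It is constant near $0$ and near infinity, independent of $T$ on $[0,x_*]$, unchanged near $x_*$, and convex on $[x_*,\infty)$. It suffices to prove the claim for $\beta^T$.

Let $G=\beta^T(r)$, $F=\alpha_{j+1}(\tilde r)$, and $Z=p\,\bd_p$. A fixed point $y$ of $\phi_F^{-1}\phi_G^1$ has action
\[\int_0^1(G-ZG)(\phi_G^ty)\,dt-\int_0^1(F-ZF)(\phi_F^ty)\,dt.\]
The flow of $G$ preserves $r$. Hence the fixed points with $r(y)\le x_*$, and their actions, do not depend on $T$.

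Suppose instead that $r(y)\ge x_*$. The first integrand is $\beta^T(r)-r(\beta^T)'(r)$. This equals $-j$ at $x_*$ and is non-increasing beyond it, by convexity. Next, $\alpha_{j+1}$ is non-increasing and $Z\tilde r\ge0$, so $F-ZF\ge F\ge-j-1$. The action of $y$ is thus at most $1$.

Consequently, the part of the action spectrum in $(1,\infty)$ is a nowhere dense set which does not depend on $T$. By (S3), the continuous function $T\mapsto\max\{1,D(\beta^T,\alpha_{j+1})\}$ takes values in the union of this set with $\{1\}$. It is therefore constant.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:move}}
We show by induction that $D(\beta_j,\alpha_j)\le1$ for $0\le j\le m$. For $j=0$ both functions vanish. Suppose the bound holds for some $j<m$. By \eqref{eq:sub} and Claim \ref{claim:layer},
\[\limsup_{T\to\infty}D(\beta_j^T,\alpha_{j+1})\le D(\beta_j,\alpha_j)\le1.\]
Claim \ref{claim:max} gives the same bound at $T=1$, which completes the induction.

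Let $\mu(x)=\min\{m,\max\{0,\log_\Lambda x\}\}$. In the sum defining $\beta_m$, at most $\mu(x)+3$ terms equal $1$. The others form a geometric progression with sum less than $2$. Hence $\beta_m\ge-\mu-5$. Also $\alpha_m\le-\mu+1$.

Choose a smooth non-increasing function $\alpha$ with $|\alpha+\mu|\le1$ which vanishes near $0$, is constant near infinity, and equals $-\log_\Lambda x$ on $[\Lambda,\Lambda^{m-1}]$. Then $\alpha\le\beta_m+6$ and $\alpha\ge\alpha_m-2$. Therefore
\[D(\alpha,\alpha)\le D(\beta_m,\alpha_m)+8\le9.\]

Put $G=\alpha(r)$ and $F=\alpha(\tilde r)$. We have $G\ge F$ everywhere, $G=0$ near the zero section, and $F=-h$ on $\{|p|\le1/2\}$. Recall that $|dh|<1/2$. It follows that $(G-F)\circ\phi_F^t$ is non-negative, and equals $h(q)$ whenever $(q,p+t\,dh_q)$ lies in a small neighborhood $U$ of the zero section. For any cut-off $\chi$ supported in $U$, (S1) now gives
\[c\big((h(q)-1)\,\chi(q,p+t\,dh_q)\big)\le9.\]
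Rescale by $s=\max f/(m-2)$, using (S3). We obtain $c(H)\le9\max f/(m-2)$ for every cut-off supported in $sU$. Since $m$ is arbitrary, the proposition follows.\qed

\subsection{Proof of Theorem \ref{thm:flex}}
Choose closed codisk bundles $V\subset\operatorname{int}V'\subset T^*L$ such that a neighborhood of $V'$ is identified with a Weinstein neighborhood of $L$ in $W$. Let $\delta$ be the constant in Proposition \ref{prop:local}.

Suppose that $f$ is a well with $\max f\le\delta$, and that $u\in C^\infty(L)$ satisfies $L_u,L_{u+f}\subset\operatorname{int}V$. Translate the Hamiltonian of Proposition \ref{prop:move} fiberwise by $-du$. This does not change its spectral invariant, because on any compact set the translation agrees with an element of $\Ham_c(T^*L)$. For a sufficiently thin cut-off, we obtain $H$ supported in $\operatorname{int}V$, with $0\le H\le\delta$, whose flow carries $L_u$ to $L_{u+f}$. In $W$ we have $c(H)\le\epsilon$ by Proposition \ref{prop:local}, and $c(\bar H)\le0$ by (S1). As $\epsilon$ is arbitrary,
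\begin{equation}\label{eq:step}
d_\K(L_u,L_{u+f})=0.
\end{equation}

Every smooth function on $L$ is a finite sum $\sum\pm f_i$ of wells. To see this, let $f$ be a well and let $u$ have compact support in its punctured ball. For large $C$, both $Cf$ and $Cf+u$ are wells, and $u$ is their difference. Such punctured balls cover $L$, so a partition of unity gives the general case.

Now let $u=\sum\pm f_i$ satisfy $L_u\subset\operatorname{int}V$. Pass from $0$ to $u$ by adding the functions $\pm f_i/N$ in cyclic order, $N$ times over. For large $N$, all the intermediate graphs lie in $\operatorname{int}V$, and $\max f_i/N\le\delta$. By \eqref{eq:step}, symmetry and the triangle inequality, $d_\K(L,L_u)=0$.

Finally, let $\phi_t$ be a Hamiltonian isotopy from the identity to $\phi$. The argument above applies to each $\phi_t(L)$. For $t'$ near $t$, the Lagrangian $\phi_{t'}(L)$ is a small exact graph over $\phi_t(L)$, so the two are at distance zero. Thus $t\mapsto d_\K(L,\phi_t(L))$ is locally constant, and hence vanishes.\qed

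\appendix
\section{Locality of small spectral invariants}\label{app}

Ganor and Tanny \cite{GT23} proved a locality theorem for spectral invariants in aspherical manifolds. We need a version for $C^0$-small Hamiltonians, with no assumption on $\pi_2(W)$. Let $V\subset\operatorname{int}V'$ be as above.

\begin{prop}\label{prop:local}
There is $\delta>0$ such that every $H$ supported in $\operatorname{int}V$ with $|H|\le\delta$ satisfies
\[c_W(H)\le\max\{0,c_{T^*L}(H)\}.\]
\end{prop}
\begin{proof}
Fix generic almost complex structures on $W$ and $T^*L$ which agree near $V'$. Let $M$ denote either manifold.

\smallskip\noindent\emph{Step 1.}
There is $E_0>0$, independent of $H$ and smaller than the area of any non-constant holomorphic sphere, with the following property. Every bounded Floer cylinder or unit plane $u$ for $H$ which meets $M\setminus\operatorname{int}V'$ and has energy less than $E_0$ is constant.

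Indeed, if $u$ misses $V$, it extends to a holomorphic sphere. Otherwise it crosses the shell $\operatorname{int}V'\setminus V$, where it is holomorphic. It then passes through the centers of three disjoint closed balls in the shell, whose radius depends only on the shell. Along suitable sequences $s\to\pm\infty$, the loops $u(s,\cdot)$ converge, and each of the two limits lies in $V$ or is a point. One of the three balls misses both limits. The monotonicity lemma in that ball, applied to a long compact piece of $u$, gives a uniform lower bound for the energy.

Choose $\delta<E_0/5$, and fix $0<a\le\delta$. Take regular perturbations $K_\nu\to H$ on the two manifolds whose data agree on $V'$. This is possible because regularity on each manifold is a residual condition on such pairs. By the maximum principle, all orbits and solutions lie in a fixed compact set.

\smallskip\noindent\emph{Step 2.}
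For large $\nu$, the following solutions for $K_\nu$ lie in $V'$ whenever their output has action at least $a$:
\begin{itemize}
\item unit planes;
\item cylinders whose input lies in $V$, is capped in $V$, and has action at most $5\delta$.
\end{itemize}
Suppose that $u_\nu$ is a sequence of counterexamples. Their energies are at most $5\delta<E_0$, so there is no bubbling. In the case of planes, consider only $s\ge0$. The loop $u_\nu(s,\cdot)$, with its induced capping, has action at least $a$. Let $s_\nu$ be the least $s$ for which the closure of $u_\nu((-\infty,s]\times\R/\Z)$ meets $M\setminus\operatorname{int}V'$.

Suppose first that the $u_\nu$ are planes and that $s_\nu$ has a bounded subsequence. Then a subsequence of the $u_\nu$ converges to a plane for $H$, which is constant by Step 1. The action of $u_\nu(0,\cdot)$ tends to zero, a contradiction.

In the remaining cases, a subsequence of $u_\nu(\cdot+s_\nu,\cdot)$ converges to a cylinder for $H$. By Step 1 it is constant, at a point of $\bd V'$. The capping of $u_\nu(s_\nu,\cdot)$ lies in $V'$, where $\omega=d\lambda$. So the action of this loop tends to zero, which is again a contradiction.

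\smallskip\noindent\emph{Step 3.}
Since $c_W(H)\le\delta$, it suffices to show that $c_{T^*L}(H)<a$ implies $c_W(H)\le a$. For large $\nu$, the unit cycle in $T^*L$ has action at most $2\delta$. By (S5), it can be written as $z+\bd y$ with $\cA(z)<a$ and $\cA(y)\le5\delta$. After changing $z$, we may assume that all generators in $y$ have action at least $a$. These orbits lie in $V$ for large $\nu$, since the orbits of $H$ outside $\operatorname{int}V$ are constant and have action zero.

Cap these orbits in $V$, and regard $y$ as a chain in $W$. By Step 2, the terms of action at least $a$ in $\bd y$ and in the unit cycle count the same solutions in both manifolds. The signs agree, since they depend only on the linearized operators. Hence $\cA(e_{K_\nu}-\bd y)<a$ in $W$, and $c_W(H)\le a$.
\end{proof}

\end{document}
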